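\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ul}{\underline}
\newcommand{\vt}{\vartheta}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{\textsc{Conway's Group and Umbral Moonshine\\ from the Spin(7) Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Harrison, Kachru and Whalen obtained two-component mock modular forms for $M_{24}$, $Co_2$ and $Co_3$ by decomposing a $c=12$ free fermion orbifold into Spin(7) characters. We extend these forms, by a closed formula, to all commuting pairs in the full Conway group $Co_0$, and we determine the multipliers of the twining functions. After multiplication by 3, their three modules are restrictions of one virtual $Co_0$-module, and the factor 3 cannot be lowered. We then answer their question about umbral moonshine. The graded dimension is the seventh Hecke transform of the $E_8^3$ umbral form, and the whole $E_8^3$ umbral module can be read off from the centralizer of an element of order 7 in $M_{24}$. Pairing with the level one characters of $G_2$ gives the Mathieu moonshine functions, up to explicit cusp form corrections, on 20 of the 26 classes. On the other six the multipliers differ.
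\end{abstract}

\tableofcontents

\section{Introduction}

Monstrous moonshine \cite{CN} ties the largest sporadic group to modular functions, and Norton's generalization \cite{Norton} extends the correspondence to commuting pairs of elements. Mathieu and umbral moonshine \cite{EOT,UMNL} tie smaller groups to mock modular forms. The $c=12$ theory with Conway symmetry \cite{Duncan,DMC1} has features of both. Its twined partition functions are modular, but they produce mock modular forms when decomposed under an extended superconformal algebra \cite{M5}.

The largest groups obtained in this way appear in the work of Cheng, Harrison, Kachru and Whalen \cite{CHKW}, who used the Spin(7) algebra. They attached a mock modular form $\ul f_g=(f_{1,g},f_{7,g})$ to each $g\in Co_0$ that fixes a non-zero vector of the Leech lattice. These forms encode modules for $M_{24}$, $Co_2$ and $Co_3$, with graded dimension
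\[
f_1=q^{-1/120}(-1+1771q+35650q^2+\cdots),\qquad f_7=q^{-49/120}(1+253q+7359q^2+\cdots).
\]
They observed that the shadow is proportional to that of $E_8^3$ umbral moonshine, and asked whether their modules are related to the umbral ones, in particular to the Mathieu moonshine module. Ferrari and Harrison \cite{FH} later showed that the $\ul f_g$ are not all Rademacher sums at the infinite cusp.

Here we prove three results.
\begin{itemize}
\item Theorem \ref{thm:conway} removes the condition that a vector be fixed, and passes from single elements to commuting pairs. It gives a virtual module for all of $Co_0$ with graded dimension $3\ul f_e$, and shows that the factor 3 is necessary. It also corrects the multiplier stated in \cite{CHKW}.
\item Theorem \ref{thm:umbral} shows that the $M_{24}$ and $Co_3$ modules contain $E_8^3$ umbral moonshine. For example, $253=7\cdot36+1$ and $1771=7\cdot253$, where 36 and 253 are coefficients of Ramanujan's fifth order mock theta functions.
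\item Theorem \ref{thm:mathieu} gives the relation to Mathieu moonshine.
\end{itemize}

In \cite{CHKW} the coefficients of $\ul f_g$ are interpreted as traces on spaces of Spin(7) primary states, using the character formulas conjectured in \cite{spin7char}. We neither prove nor assume that conjecture. Our theorems are unconditional statements about explicit functions and virtual modules. We do not claim that the $Co_0$-module is an honest one, and in fact it is not.

We describe the twisted sectors of the theory in \S2, and invert the decomposition into Spin(7) characters in \S3. The three theorems are proved in \S4, \S5 and \S6, and \S7 lists some questions that remain. Two vanishing lemmas and some bounds on poles are collected in the appendices.

\section{The Free Field Theory and Its Twisted Sectors}

We write $\ex(x)=e^{2\pi ix}$ and $q=\ex(\tau)$. Elements of $SL_2(\ZZ)$ are written $\gamma=\sm abcd$, with $S=\sm0{-1}10$, $T=\sm1101$ and $\Gamma_\theta=\langle S,T^2\rangle$. The Jacobi theta functions $\theta_i(\tau,z)$ are as in \cite{CHKW}, and $\theta_i$ means $\theta_i(\tau,0)$.

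After bosonization, the states of the $\ZZ/2$ orbifold of 24 free fermions carry momenta $w$ in $D_{12}^*=\ZZ^{12}\cup(\ZZ+\frac12)^{12}$. The sum $\sum w_j$ is even in the NS sector and odd in the Ramond sector. The group $Co_0$ lifts uniquely to ${\rm Spin}(24)$, and the lift fixes an $\mathcal N=1$ supercurrent $G(z)$ built from spin fields \cite{Duncan,DMC1}. For $g\in Co_0$ let $n_g$ be its order, $\chi_g$ its trace on $\mathbf{24}$, and $\prod m^{k(m)}$ its Frame shape. Put
\begin{equation}
\eta_g(\tau)=\prod_m\eta(m\tau)^{k(m)},\qquad \kappa_g=\frac1{24}\sum_m\frac{k(m)}m .
\end{equation}

Since ${\rm Spin}(24)$ is simply connected, two commuting elements $g,h\in Co_0$ lie in a common maximal torus. We may thus assume that they act on momentum $w$ by $\ex(w\cdot x)$ and $\ex(w\cdot y)$, with $x,y\in\QQ^{12}$ determined modulo $D_{12}$. The $g$-twisted sectors are obtained by shifting all momenta by $x$. The centralizer $C_{Co_0}(g)$ acts projectively on their direct sum, commuting with $G(z)$. One lift of $h$ acts on momentum $w+x$ by $\ex(w\cdot y+\frac12x\cdot y)$. Define
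\begin{equation}\label{vt}
\vt_i[x,y]=\ex\!\left(\tfrac12x^2\tau+\tfrac12x\cdot y\right)\prod_{j=1}^{12}\frac{\theta_i(\tau,x_j\tau+y_j)}{\eta(\tau)}
=\frac1{\eta^{12}}\sum_w\pm\, q^{(w+x)^2/2}\ex\!\left(w\cdot y+\tfrac12x\cdot y\right).
\end{equation}
The sum runs over $\ZZ^{12}$ for $i=3,4$ and over $(\ZZ+\frac12)^{12}$ for $i=1,2$. The sign is $(-1)^{\sum w_j}$ for $i=1,4$ and $+1$ otherwise.

The graded traces of the lift of $h$ on the four cosets of $D_{12}$ are $\frac12(\vt_3\pm\vt_4)$ and $\frac12(\vt_2\pm\vt_1)$. So the NS trace and the Ramond supertrace are
\begin{equation}\label{Zchi}
Z_{g,h}=\tfrac12(\vt_3+\vt_4+\vt_2+\vt_1),\qquad \chi_{g,h}=\tfrac12(\vt_3-\vt_4-\vt_2+\vt_1).
\end{equation}
The second is a constant, because $G_0$ exchanges the two Ramond cosets, commutes with $h$ and squares to $L_0-\frac12$. For $g=e$ we take $x=0$, and then $\chi_{e,h}=\chi_h$. If $g$ and $h$ fix a common non-zero vector in $\mathbf{24}$, then $(x_j,y_j)\in\ZZ^2$ for some $j$, and $\vt_1=0$.

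We will use the trace on the trivial coset and the average of the other three traces:
\begin{equation}\label{UW}
U=\tfrac12(\vt_3+\vt_4),\qquad W=\tfrac16(\vt_3-\vt_4+2\vt_2).
\end{equation}
Let $SL_2(\ZZ)$ act on triples of functions, indexed by the cosets $\Gamma_\theta$, $\Gamma_\theta T$, $\Gamma_\theta TS$, by
\[
(Y|T)(\tau)=(Y_2,Y_1,Y_3)(\tau+1),\qquad (Y|S)(\tau)=(Y_1,Y_3,Y_2)(-1/\tau).
\]
The classical $S$ and $T$ transformations of the $\theta_i$ show that $\gamma$ acts on the triple $(\vt_3,-\vt_4,-\vt_2)$, and on the function $\vt_1$, by replacing $[x,y]$ with $[ax+cy,bx+dy]$. Subtracting the mean of this triple from each entry leaves $Y=(W+U,\,W-U,\,-2W)$. Therefore
\begin{equation}\label{cov}
Y[x,y]\,|\gamma=Y[ax+cy,bx+dy],\qquad \chi[x,y]=\chi[ax+cy,bx+dy].
\end{equation}
Finally, shifting $w$ in \eqref{vt} gives, for $\lambda,\mu\in D_{12}$ and every $i$,
\begin{equation}\label{per}
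\vt_i[x+\lambda,y+\mu]=\ex\!\left(\tfrac12(x\cdot\mu-\lambda\cdot y-\lambda\cdot\mu)\right)\vt_i[x,y].
\end{equation}

\section{Characters of the Spin(7) Algebra}

We first fix conventions for mock modular forms. Let $O$ be the subgroup $\{1,11,19,29\}$ of $(\ZZ/60)^*$, and note that $49\,O=-O$. To a column vector of functions $\ul v=(v_1,v_7)$ attach
\begin{equation}\label{jac}
\phi_{\ul v}(\tau,z)=\sum_{r\in\ZZ}v^{(r)}(\tau)\,q^{r^2/120}\ex(rz),\qquad
v^{(r)}=\begin{cases}\pm v_1&r\in\pm O,\\ \mp v_7&r\in\pm7O,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The Jacobi action of weight 1 and index 30 preserves functions of this shape \cite{UMNL}. It defines an action $\ul v\mapsto\ul v|\gamma$ of $SL_2(\ZZ)$, with
\[
\ul v|T=\begin{pmatrix}\ex(\frac1{120})&0\\0&\ex(\frac{49}{120})\end{pmatrix}\ul v(\tau+1),\qquad
\ul v|S=\frac{\mathsf S\,\ul v(-1/\tau)}{\sqrt{-i\tau}},\qquad
\mathsf S=\begin{pmatrix}-s_1&s_2\\ s_2&s_1\end{pmatrix},
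\]
where $s_j=\frac2{\sqrt5}\sin\frac{\pi j}5$. By a mock modular form we mean the holomorphic part $\ul v$ of a harmonic Maass form $\hat{\ul v}$ that has cuspidal shadow and is invariant under some $\Gamma(N)$. For such a form, $\ul v|\gamma$ denotes the holomorphic part of $\hat{\ul v}|\gamma$. Its polar part consists of the terms with negative exponent.

The basic example is built from Ramanujan's fifth order mock theta functions $\chi_0,\chi_1$, which we call $X_0,X_1$ to avoid a clash of notation:
\begin{equation}
X_0=\sum_{n\ge0}\frac{q^n}{(q^{n+1};q)_n},\qquad X_1=\sum_{n\ge0}\frac{q^n}{(q^{n+1};q)_{n+1}},\qquad
\ul u=\begin{pmatrix}q^{-1/120}(X_0-2)\\-q^{71/120}X_1\end{pmatrix}.
\end{equation}
This is a mock modular form invariant under $SL_2(\ZZ)$, and $(2u_1,-2u_7)$ is the umbral form for $E_8^3$ \cite[Theorems 1.1, 1.2]{DH}. We denote the shadow of $\ul u$ by $3\ul S$.

Up to a power of $q$, the massive NS characters used in \cite{CHKW} are $\mathcal P\Theta_{1/16}$ and $\mathcal P\Theta_0$, where $\mathcal P=\theta_3/\eta^3$ and
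\[
\Theta_{1/16}=\sum_{n\in\ZZ}\Big(q^{\frac{(15n+2)^2}{30}}-q^{\frac{(15n+8)^2}{30}}\Big),\qquad
\Theta_{0}=\sum_{n\in\ZZ}\Big(q^{\frac{(15n+1)^2}{30}}-q^{\frac{(15n+4)^2}{30}}\Big).
\]
Separate them into integer and half-integer levels, $\mathcal P\Theta_{1/16}=P_++P_-$ and $\mathcal P\Theta_0=Q_++Q_-$:
\begin{align*}
P_+&=q^{1/120}(1+3q+\cdots), & P_-&=q^{61/120}(2+5q+\cdots),\\
Q_+&=q^{-11/120}(1+q+\cdots), & Q_-&=q^{49/120}(1+3q+\cdots).
\end{align*}
All coefficients are integers. Put
\begin{equation}
\Phi(\ul v)=\mathcal P\,(\Theta_{1/16}v_1+\Theta_0v_7),\qquad
\Psi=\begin{pmatrix}P_++P_-&Q_-+Q_+\\P_+-P_-&Q_--Q_+\\-2P_+&-2Q_-\end{pmatrix},\qquad
\mathsf M=\eta^2\begin{pmatrix}Q_+&-Q_-\\-P_-&P_+\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:psi}
For every function $\ul v$ and every $\gamma\in SL_2(\ZZ)$ we have $(\Psi\ul v)|\gamma=\Psi(\ul v|\gamma)$. Moreover $P_+Q_+-P_-Q_-=\eta^{-2}$. Hence, for any functions $W$ and $U$, the unique solution of $\Psi\ul v=(W+U,W-U,-2W)$ is $\ul v=\mathsf M\binom WU$.
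\end{lem}

\begin{proof}
Apply Poisson summation and the identity $\cos\frac{2\pi t}{15}-\cos\frac{8\pi t}{15}=2\sin\frac{\pi t}3\sin\frac{\pi t}5$. This gives
\[
(\Theta_{1/16},\Theta_0)(-1/\tau)=\sqrt{-i\tau}\,(\Theta_{1/16},\Theta_0)(\tau)\,\mathsf S .
\]
Also $\mathcal P(-1/\tau)=\mathcal P(\tau)/(-i\tau)$. So $\Phi(\ul v)(\gamma\tau)=\Phi(\ul v|\gamma)(\tau)$ holds for $\gamma=S$. It holds for $T^2$ by inspection of exponents, and hence on $\Gamma_\theta$.

It follows that the map sending $\ul v$ to the triple $\Phi(\ul v|\delta^{-1})(\delta\tau)$, $\delta=1,T,TS$, commutes with $SL_2(\ZZ)$. This map is multiplication by a $3\times2$ matrix whose first two rows are those of $\Psi$. Its third row is bounded at $i\infty$, because $TS$ takes $\mathcal P$ to a multiple of $\theta_2/\eta^3$ and theta series have no poles at cusps. So the sum $R$ of the three rows is bounded at $i\infty$, and $({\rm Im}\,\tau)^{-1/4}\|R\|$ is invariant. Lemma \ref{lem:neg} gives $R=0$, so the matrix is $\Psi$.

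Since the rows sum to zero, all $2\times2$ minors of $\Psi$ agree up to sign. Therefore the holomorphic function $\eta^2(P_+Q_+-P_-Q_-)=1+O(q)$ has invariant modulus. It is constant by the maximum principle.
\end{proof}

The decomposition in \cite{CHKW} also involves one massless character, $\tilde\chi=\tilde\chi^{NS}_{1/2}$. It is an explicit Appell--Lerch sum times $\mathcal P$, and it lies in $q^{1/2}\ZZ[[q^{1/2}]]$. When $g$ fixes a non-zero vector, the twining function of \cite{CHKW} is the solution of
\begin{equation}\label{chkw}
Z_{e,g}=\chi_g\,\tilde\chi+\Phi(\ul v),\qquad v_r\in q^{-r^2/120}\,\CC((q)).
\end{equation}
The solution is unique, as one sees by separating integer and half-integer powers of $q$ and applying $\mathsf M$. We use one result from \cite[\S5]{CHKW}: for $g=e$ the solution is a mock modular form invariant under $SL_2(\ZZ)$, with polar part
\begin{equation}\label{polar}
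(-q^{-1/120},\;q^{-49/120}).
\end{equation}

\section{The Modules for Conway's Group}

For commuting $g,h\in Co_0$, with $U$ and $W$ as in \eqref{UW}, define
\begin{equation}\label{def}
\ul f_{g,h}=\ul f[x,y]=\frac{\chi_{g,h}}3\,\ul u+\mathsf M\begin{pmatrix}W\\U\end{pmatrix},\qquad \ul f_g=\ul f_{e,g}.
\end{equation}
Changing the lift of $h$ multiplies $\ul f_{g,h}$, $Z_{g,h}$ and $\chi_{g,h}$ by a common phase.

\begin{thm}\label{thm:conway}
Let $g,h\in Co_0$ commute.
\begin{enumerate}
\item[(a)] The function $\ul f_{g,h}$ is a mock modular form with shadow $\chi_{g,h}\ul S$. For every $\gamma\in SL_2(\ZZ)$ we have $\ul f_{g,h}|\gamma=\ul f_{g^ah^c,\,g^bh^d}$ up to a root of unity.
\item[(b)] For $\gamma\in\Gamma_0(n_g)$ we have $\ul f_g|\gamma=\ex(-cd\,\kappa_g)\,\ul f_g$.
\item[(c)] If $g$ and $h$ fix a common non-zero vector, then $Z_{g,h}=\chi_{g,h}\,\tilde\chi+\Phi(\ul f_{g,h})$. In particular $\ul f_g$ is the function of \cite{CHKW} whenever the latter is defined.
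\item[(d)] The map $h\mapsto3\ul f_h$ is the graded character of a virtual $Co_0$-module. More generally, $h\mapsto 3\ul f_{g,h}$ is the graded character of a virtual projective representation of $C_{Co_0}(g)$. On the stabilizer of a non-zero $g$-fixed vector the factor $3$ can be dropped.
\item[(e)] Suppose a graded virtual $Co_0$-module has the property that the trace of each $g$ is a mock modular form for $\Gamma_0(n_g)$, possibly with a character, with shadow $m\chi_g\ul S$ for a fixed integer $m$. Then $3$ divides $m$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:psi}, the second term of \eqref{def} is the unique solution of $\Psi\ul v=Y[x,y]$. Together with \eqref{cov} and the invariance of $\ul u$, this gives
\begin{equation}\label{fcov}
\ul f[x,y]\,|\gamma=\ul f[ax+cy,bx+dy].
\end{equation}
By \eqref{per}, the right side equals $\ul f[x,y]$ on $\Gamma(N)$ for sufficiently divisible $N$. The second term of \eqref{def} is weakly holomorphic, so the shadow comes from the first.

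(b) Let $y$ represent $g$. If $n_g\mid c$ then $cy\in D_{12}$, and \eqref{fcov} and \eqref{per} give
\[
\ul f_g|\gamma=\ul f[cy,dy]=\ex(-\tfrac12cd\,y^2)\,\ul f_{g^d}.
\]
The function $\ul f_g$ depends only on the characteristic polynomial of $g$ and its trace on the spinor representation $\mathbf{4096}$. Both are rational. For the trace, this is because $Co_0$ is perfect: its lift is generated by commutators, so it lies in the Clifford algebra of $\Lambda_{Leech}\otimes\QQ$. Since $d$ is prime to $n_g$, it follows that $\ul f_{g^d}=\ul f_g$.

It remains to show that $\frac12y^2\equiv\kappa_g$ modulo $\frac1{n_g}\ZZ$. We have $\vt_4[0,y]=\eta_g(\tau/2)/\eta_g(\tau)$. So $\vt_2[y,0](\tau)=\vt_4[0,y](-1/\tau)$ has leading exponent $\kappa_g$. By \eqref{vt}, each of its exponents has the form $\frac12y^2+w\cdot y+\frac12(w^2-1)$, with $w^2$ an odd integer and $w\cdot y\in\frac1{n_g}\ZZ$.

(c) Suppose $\vt_1=0$. Then $W=\frac12\vt_2+\frac13\chi_{g,h}$ and $Z_{g,h}=U+\frac12\vt_2$. Hence
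\begin{equation}\label{line}
\ul f_{g,h}=\chi_{g,h}\,\ul p+\mathsf M\begin{pmatrix}\vt_2/2\\U\end{pmatrix},\qquad\text{where}\quad
\ul p=\frac13\left(\ul u+\mathsf M\begin{pmatrix}1\\0\end{pmatrix}\right).
\end{equation}
Since $\Phi\big(\mathsf M\binom WU\big)=W+U$, we get $\Phi(\ul f_{g,h})=\chi_{g,h}\Phi(\ul p)+Z_{g,h}$.

The terms in $q^{-1/120}$ cancel in $\ul p$, so $\ul p$ has only positive exponents. For $g=e$ we have $U=q^{-1/2}+\cdots$ and $\vt_2=O(q)$. So $\ul f_h$ has polar part \eqref{polar} whenever $h$ fixes a non-zero vector. By Lemma \ref{lem:unique}, $\ul f_e$ equals the solution of \eqref{chkw} for the identity. Comparing the two expressions for $Z_{e,e}$ gives
\begin{equation}\label{massless}
\tilde\chi=-\Phi(\ul p)=-\tfrac13\big(1+\Phi(\ul u)\big),
\end{equation}
and (c) follows for all $g,h$.

(d) The functions $U$ and $3W$ are graded traces of $h$, and $\chi_{g,h}$ is its supertrace on the Ramond ground states. The series $\ul u$ and $\mathsf M$ have integer coefficients. This proves the first two statements.

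For the last, write $\tilde\chi=\tilde\chi_++\tilde\chi_-$ with integer and half-integer powers of $q$ respectively. By \eqref{massless}, $\ul p=-\mathsf M\binom{\tilde\chi_+}{\tilde\chi_-}$, which has integer coefficients. Now use \eqref{line}, in which $\vt_2/2=\frac12(\vt_2+\vt_1)$ is a graded trace.

(e) Take $g$ with Frame shape $13^2/1^2$, so that $\chi_g=-2$. Let $\ul v$ be its trace and put $t=-2m$. We may assume $t\ne0$. Then the character is trivial, because the shadow is non-zero and invariant. So $\ul v'=\ul v-\frac t3\ul u$ is weakly holomorphic and invariant under $\Gamma_0(13)$, and so is the triple $\Psi\ul v'$.

The element $\sm3{-1}{13}{-4}\in\Gamma_0(13)$ has order 3 and permutes the three entries cyclically. At its fixed point $\tau_0$ the entries are equal and sum to zero, so $\Phi(\ul v')(\tau_0)=0$. Consider
\[
Z=\Phi(\ul v-t\,\ul p)=\Phi(\ul v')-\tfrac t3 .
\]
This is a weakly holomorphic modular function for $\Gamma(26)$, with coefficients in $A=\ZZ[\frac1{26},\ex(\frac1{26})]$. By the $q$-expansion principle \cite[\S1.6]{Katz}, its expansions at all cusps have coefficients in $A$. Taking symmetric functions of its $SL_2(\ZZ)$-translates shows that $Z$ is integral over $A[j]$. Since $j(\tau_0)=0$, the number $Z(\tau_0)=2m/3$ is integral over $A$. Thus $3\mid m$.
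\end{proof}

For example, the coefficients of $q^{71/120}$ in $3f_7$ and of $q^{119/120}$ in $3f_1$ are the virtual $Co_0$-modules
\[
3\,(\mathbf{276}-\mathbf{24}+\mathbf 1)\qquad\text{and}\qquad\mathbf{1771}+2\,(\mathbf{2024}+\mathbf{24}-\mathbf{276}-\mathbf 1).
\]
Divisibility constraints on shadows like the one in (e) are familiar from topological modular forms; compare \cite{GJF}.

Part (b) corrects the multiplier given in \cite[\S5]{CHKW} for $\chi_g=0$. For $g\in M_{24}$, let $\ell_g$ be the shortest cycle length and put $N_g=n_g\ell_g$. The cycle shapes satisfy $k(m)=k(N_g/m)$, so $\kappa_g=1/N_g$ and
\begin{equation}\label{m24mult}
\ul f_g|\gamma=\ex(-cd/N_g)\,\ul f_g\qquad(g\in M_{24},\ \gamma\in\Gamma_0(n_g)).
\end{equation}
This phase is the inverse of the one in \cite{CHKW}, which is the phase of Mathieu moonshine. As a direct check, for the class 3B the function $\vt_4=\eta(3\tau/2)^8/\eta(3\tau)^8$ is multiplied by $\ex(-2/3)$ under $\tau\mapsto\tau/(6\tau+1)$. The phase can also be non-trivial when the Frame shape is not a cycle shape: the class $2^48^4/4^4$ of $Co_2$ has $\kappa_g=1/16$. The cohomological counterpart is due to Johnson-Freyd and Treumann \cite{JFT}, who evaluated the generator of $H^4(Co_0,\ZZ)$ on cyclic subgroups and compared it with the Mathieu moonshine class.

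\section{Umbral Moonshine and the Prime Seven}

The umbral group for $E_8^3$ is $S_3$. For $s\in S_3$ of order $n$, write the umbral McKay--Thompson series as $(2u_{s,1},-2u_{s,7})$, where
\[
u_{s,1}=\sum_{D\equiv-1\ (120)}A_s(D)\,q^{D/120},\qquad u_{s,7}=-\sum_{D\equiv-49\ (120)}A_s(D)\,q^{D/120}.
\]
Thus $\ul u_e=\ul u$. We set $A_s(D)=0$ for all other rational $D$.

Duncan and Harvey constructed the umbral module and proved the following \cite[Theorem 1.1]{DH}. The function $\ul u_s$ is a mock modular form with polar part $(-q^{-1/120},0)$, and $\ul u_s|\gamma$ has no polar part for $\gamma\notin\Gamma_0(n)$. For $\gamma\in\Gamma_0(n)$ we have $\ul u_s|\gamma=\psi(\gamma)^{-1}\ul u_s$, where $\psi=1$ for $n\le2$ and $\psi(\gamma)=\ex(cd/9)$ for $n=3$.\footnote{The sign in $\psi$ matters below, and it can be confirmed independently of conventions. With the opposite sign, the exponents in $\ul u_s|S$ would lie in $\frac{77}{360}+\frac13\ZZ_{\ge0}$ and $\frac{53}{360}+\frac13\ZZ_{\ge0}$. The Wronskian of $u_{s,1}$ and $u_{s,7}$ has weight 3 on $\Gamma_0(3)$. Its orders at the two cusps would be at least $\frac7{12}$ and $\frac{13}{12}$, while the valence formula allows a total of 1. So it would vanish, forcing $u_{s,7}=0$. The components of $\ul u_s|S$ would then be non-zero and proportional, which their exponents forbid.}

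Let $K_D$ be the virtual $S_3$-module with character $A_s(D)$. For $D>0$, the umbral module in degree $D/120$ is two copies of $K_D$. The module $K_{119}$ is the trivial one-dimensional module.

Let $G$ be $M_{24}$ or $Co_3$. Let $V_D$ be the virtual $G$-module given by the coefficient of $q^{D/120}$ in $\ul f_g$. An element $\sigma\in G$ of order 7 has centralizer $\langle\sigma\rangle\times S_3$ \cite{atlas}. For $s$ of order $1,2,3$, the Frame shapes of $s$ are $1^{24}$, $1^82^8$, $3^8$, and those of $\sigma s$ are $1^37^3$, $1.2.7.14$, $3.21$. Put $\epsilon(D)=\left(\frac{-D}7\right)$ for $D\equiv-1$ and $\epsilon(D)=-\left(\frac{-D}7\right)$ for $D\equiv-49\pmod{120}$.

\begin{thm}\label{thm:umbral}
Let $G=M_{24}$ or $Co_3$, and let $D\equiv-1$ or $-49\pmod{120}$.
\begin{enumerate}
\item[(a)] As virtual modules for $\langle\sigma\rangle\times S_3$,
\begin{equation}\label{main}
V_D=\CC[\langle\sigma\rangle]\otimes K_{49D}+\epsilon(D)\,K_D-K_{D/49},
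\end{equation}
where $\sigma$ acts trivially on the last two terms. Equivalently,
\begin{align}
\tr_{V_D}s&=7A_s(49D)+\epsilon(D)A_s(D)-A_s(D/49),\label{hecke}\\
\tr_{V_D}\sigma s&=\epsilon(D)A_s(D)-A_s(D/49).\label{twist}
\end{align}
\item[(b)] The $\sigma$-twisted NS sector has a unique ground state. If $S_3$ acts so as to fix it, then $\chi_{\sigma,s}$ is the permutation character of $S_3$ on three points, and
\begin{equation}\label{sector}
\ul f_{\sigma,s}=\bigg(\sum_{D\equiv791\ (840)}A_s(D)\,q^{D/5880},\ \sum_{D\equiv119\ (840)}A_s(D)\,q^{D/5880}\bigg).
\end{equation}
\end{enumerate}
\end{thm}

Equation \eqref{hecke} says that $\ul f_s$ is the image of $\ul u_s$ under $7\,T_7$, where $T_7$ is the Hecke operator of \cite[\S4]{EZ}. Equation \eqref{twist} gives $A_s(D)=-\tr_{V_{49D}}\sigma s$ for every $D$. So the Spin(7) module determines the whole umbral module.

\begin{proof}
We split the Hecke operator into pieces, and compare polar parts at all cusps. Let $\hat\phi$ be the function \eqref{jac} attached to $\hat{\ul u}_s$. Write its holomorphic part as $\sum C(D,r)\,q^k\ex(rz)$, where $D=120k-r^2$. Then $C(D,r)=A_s(D)$ for $r\in O\cup7O$, and $C$ is odd in $r$.

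\emph{The operators.} Let $\mathcal M$ be the set of matrices $M=\frac17\sm abcd$, where $a,b,c,d$ are integers not all divisible by 7, with $ad-bc=49$ and $n\mid c$. Reduction modulo 9 extends $\psi$ to a character of the group of matrices in $SL_2(\ZZ[\frac17])$ with lower left entry divisible by $n$. This character is trivial on upper triangular matrices. For a union $\mathcal N\subset\mathcal M$ of cosets $\Gamma_0(n)M$, define
\[
\Xi(\mathcal N)=\frac1{49}\sum_{M\in\Gamma_0(n)\backslash\mathcal N}\ \sum_{X\in(\ZZ/7)^2}\psi(M)\;\hat\phi|M|X,
\]
using the Jacobi slash operators of \cite[\S1]{EZ}. The rule $|X|M=|M|(XM)$ shows that this is well defined, and that
\begin{equation}\label{xicov}
\Xi(\mathcal N)|\gamma=\psi(\gamma)^{-1}\,\Xi(\mathcal N\gamma)\qquad(\gamma\in\Gamma_0(n)).
\end{equation}

The cosets are represented by the matrices $\frac17\sm ab0d$ of three types:
\[
\text{I: } (a,b,d)=(49,0,1);\qquad \text{II: } (7,b,7),\ 1\le b\le6;\qquad \text{III: }(1,b,49),\ b\bmod49.
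\]
Such a matrix sends $\hat\phi$ to $\frac7d\,\hat\phi(\frac{a\tau+b}d,\frac{7z}d)$. It multiplies $D$ by $a/d$. The vector $X=(\lambda,\mu)$ sends $q^k\ex(rz)$ to $\ex(r\mu)\,q^{k+r\lambda+30\lambda^2}\ex((r+60\lambda)z)$, and it preserves $D$. The non-holomorphic terms of $\hat\phi$ carry an extra factor that depends only on $D\,{\rm Im}\,\tau$. So they keep their shape, and holomorphic parts can be computed term by term.

The contributions to the coefficient of $q^k\ex(rz)$ are as follows.
\begin{itemize}
\item Type I gives $C(D/49,\,7^{-1}r)$, with the inverse taken modulo 60. The sum over $\mu$ gives a factor 7, and exactly one $\lambda$ makes $r-60\lambda$ divisible by 7.
\item Type II gives $\left(\frac{-D}7\right)C(D,r)$. The sum over $b$ is 6 if $k-r\lambda+30\lambda^2\equiv0\pmod7$ and is $-1$ otherwise. This congruence has $1+\left(\frac{-D}7\right)$ solutions $\lambda$.
\item Type III gives $7\,C(49D,7r)$. The sums over $b$ and $\mu$ force $k,r\in\ZZ$ and give factors 49 and 7. The sum over $\lambda$ gives a factor 7.
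\item The seven matrices of type III with $7\mid b$ give $C(49D,7r)$ in the same way, but now with $k\in\frac17\ZZ$.
\end{itemize}
Each contribution again has the shape \eqref{jac}.

Let $\mathcal M'\subset\mathcal M$ be defined by $7\mid a$ and $7\mid c$. It consists of types I and II, and it is stable under right multiplication by $\Gamma_0(7n)$. Let $\ul t$ and $\ul t'$ be the mock modular forms corresponding to $\Xi(\mathcal M)$ and $\Xi(\mathcal M')$. By \eqref{xicov} they have character $\psi^{-1}$ on $\Gamma_0(n)$ and $\Gamma_0(7n)$ respectively. Using $49\,O=-O$, we find that their coefficients are the right sides of \eqref{hecke} and \eqref{twist}. In particular both have polar part \eqref{polar}.

\emph{The other cusps.} Suppose $\gamma\notin\Gamma_0(n)$. Write $M\gamma=\gamma'M'$, with $\gamma'\in SL_2(\ZZ)$ and $M'$ upper triangular. Reducing modulo $n$ shows that $\gamma'\notin\Gamma_0(n)$. So the holomorphic part of $\hat\phi|\gamma'$ has no terms with $D<0$. Hence $\ul t|\gamma$ and $\ul t'|\gamma$ have no polar part.

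One further cusp of $\Gamma_0(7n)$ remains. It is represented by a matrix $\gamma_0$ with $\gamma_0\equiv S\pmod7$ and $\gamma_0\equiv1\pmod{18}$. The set $\mathcal M'\gamma_0$ is defined by $7\mid b$ and $7\mid d$, so it consists of the cosets of type III with $7\mid b$. By \eqref{xicov}, $\ul t'|\gamma_0$ is the right side of \eqref{sector}. This has no polar part, since the only negative $D$ with $A_s(D)\neq0$ is $D=-1$.

\emph{Comparison.} By Theorem \ref{thm:conway}(b), $\ul f_s$ and $\ul f_{\sigma s}$ also have character $\psi^{-1}$. For $\sigma s$ of order 21 this uses $\ex(cd/63)=\ex(cd/9)$ when $21\mid c$. They have polar part \eqref{polar} at $i\infty$, and none at the other cusps by Appendix \ref{app:poles}. Lemma \ref{lem:unique}, applied on $\Gamma_1(126)$, gives $\ul f_s=\ul t$ and $\ul f_{\sigma s}=\ul t'$. The same holds with $\sigma$ replaced by any non-trivial power. This proves (a).

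By \eqref{fcov}, $\ul f_{\sigma s}|\gamma_0=\ul f_{\sigma,s}$ for a certain lift of $s$. For this lift \eqref{sector} holds, and \eqref{cov} gives $\chi_{\sigma,s}=\chi_{\sigma s}=3,1,0$ for $n=1,2,3$. Theorem \ref{thm:conway}(c) now shows that $Z_{\sigma,s}$ begins with $A_s(119)\,q^{-1/14}=q^{-1/14}$. So the ground state is unique, and the lift fixes it. This proves (b).
\end{proof}

The theorem can be seen in published tables. The 7A column of $f_1$ in \cite{CHKW}, after the polar term, reads
\[
0,\ -1,\ -2,\ 1,\ -3,\ 2,\ 3,\ 0,\ -5,\ -3 .
\]
These are the coefficients $1,1,2,1,3,2,3,3,5,3$ of $q,\dots,q^{10}$ in $X_0$, multiplied by $\epsilon(D)$.

\section{Mathieu Moonshine and $G_2$}

For $g\in M_{24}$, the Mathieu moonshine function is $H_g=\frac{\chi_g}{24}H_e-\tilde T_g/\eta^3$. Here $\tilde T_g$ is a modular form of weight 2 for $\Gamma_0(n_g)$ with character $\ex(cd/N_g)$. Each $H_g$ begins with $-2q^{-1/8}$ and has no pole at the other cusps of $\Gamma_0(n_g)$. See \cite{CD} for these facts and for explicit formulas.

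The two level one characters of affine $G_2$ are
\[
\ch_{\mathbf1}=q^{-7/60}(1+14q+\cdots),\qquad \ch_{\mathbf7}=q^{17/60}(7+34q+\cdots).
\]
Under $S$ they transform by the matrix $\sm{s_1}{s_2}{s_2}{-s_1}$ \cite{KP}.

\begin{thm}\label{thm:mathieu}
For $g\in M_{24}$ define $\varphi_g$ by
\begin{equation}\label{mathieu}
H_g-\frac{\chi_g}{24}H_e=\frac14\left[\ch_{\mathbf1}\Big(f_{1,g}-\frac{\chi_g}{24}f_1\Big)-\ch_{\mathbf7}\Big(f_{7,g}-\frac{\chi_g}{24}f_7\Big)\right]+\frac{\varphi_g}{\eta^3}.
\end{equation}
Then
\[
\varphi_g=\begin{cases}
0&g\in{\rm 1A,\,2A,\,2B,\,3A,\,4A,\,4B,\,5A,\,6A,\,7AB,\,8A},\\
\frac12N_g\,\eta_g&g\in{\rm 10A,\,11A,\,12A,\,14AB,\,15AB},\\
\frac{23}4\,\eta_g\sum_{m,n\in\ZZ}q^{m^2+mn+6n^2}&g\in{\rm 23AB}.
\end{cases}
\]
For the remaining classes {\rm 3B, 4C, 6B, 12B, 21AB}, the function $H_g$ and the bracket have different characters on $\Gamma_0(n_g)$, each the complex conjugate of the other.
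\end{thm}

\begin{proof}
The triple $E=(\theta_2^4-\theta_4^4,\,-\theta_2^4-\theta_3^4,\,\theta_3^4+\theta_4^4)$ is invariant under the weight 2 version of the action in \S2. We claim that
\begin{equation}\label{g2}
E\,\Psi=-6\,\eta^3\,(\ch_{\mathbf1},\,-\ch_{\mathbf7}).
\end{equation}
Multiplication by either row takes $\ul v|\gamma$ to the ordinary weight 2 action. This follows from Lemma \ref{lem:psi} for the left side, and from the $S$ and $T$ matrices for the right side. The first entries both begin with $-6q^{1/120}$, and the second entries are $O(q^{49/120})$. So the difference, divided by $\eta^4$, satisfies the hypotheses of Lemma \ref{lem:neg}. This proves the claim.

Now put
\begin{equation}\label{F}
F_g=\tfrac1{24}E\cdot Y=\tfrac18\big(\theta_2^4\,U-(\theta_3^4+\theta_4^4)\,W\big),
\end{equation}
where $Y,U,W$ are those of the pair $(e,g)$. By \eqref{def} and \eqref{g2},
\[
(\ch_{\mathbf1},-\ch_{\mathbf7})\big(\ul f_g-\tfrac{\chi_g}3\ul u\big)=-4F_g/\eta^3 .
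\]
The function $F_g$ has weight 2 and character $\ex(-cd/N_g)$ on $\Gamma_0(n_g)$, by \eqref{m24mult}. Its value at $i\infty$ is $2-\chi_g/12$. At any other cusp, Appendix \ref{app:poles} gives $U=o(q^{-1/2})$ and $W\to\chi_g/3$, so its value is $-\chi_g/12$. In particular $F_e$ is a holomorphic form of weight 2 and level one, and it vanishes. So the bracket in \eqref{mathieu} equals $-4F_g/\eta^3$, and $\varphi_g=F_g-\tilde T_g$.

The characters of $F_g$ and $\tilde T_g$ are conjugate. They agree exactly when $\ell_g\le2$, which gives the last statement. Assume $\ell_g\le2$. The conditions on the poles of $H_g$ say that $\tilde T_g$ has the same values at the cusps as $F_g$. Hence $\varphi_g\in S_2(\Gamma_0(N_g))$. This space is zero for the first list of classes, where $N_g\le8$.

For the second list, $N_g=20,11,24,14,15$, and the space is spanned by $\eta_g=q+\cdots$. By \eqref{F}, the coefficient of $q$ in $F_g$ is $8-2\chi_g+2\tr_{\mathbf{276}}g-\frac18\tr_{\mathbf{4096}}g$. We compare it with that of $\tilde T_g$:
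\[
\begin{array}{c|ccccc}
&{\rm 10A}&{\rm 11A}&{\rm 12A}&{\rm 14AB}&{\rm 15AB}\\\hline
F_g&4&11/2&6&4&11/2\\
\tilde T_g&-6&0&-6&-3&-2
\end{array}
\]
The difference is $N_g/2$ in each case.

For 23AB we have $F_g=\frac{23}{12}+\frac{23}4(q+q^2)+O(q^3)$ and $\tilde T_g=\frac{23}{12}+O(q^3)$. An element of $S_2(\Gamma_0(23))$ is determined by its first two coefficients, and the stated cusp form begins with $\frac{23}4(q+q^2)$.
\end{proof}

For $g$ fixing a 4-plane, the form \eqref{F} occurs, up to normalization and a multiple of $\eta_g$, in the twined K3 elliptic genera of Duncan and Mack-Crane \cite{DMC2}, who compared those genera with Mathieu moonshine. What Theorem \ref{thm:mathieu} adds is the identity \eqref{g2}, which extracts this form from the Spin(7) module, and the treatment of the classes that fix no 4-plane.

\section{Discussion}

The Spin(7) mock modular forms belong to the whole of $Co_0$ and to all its twisted sectors, although only the stabilizer of a vector commutes with a given Spin(7) algebra. It would be good to find a complex with $Co_0$ symmetry whose Euler characteristic is the virtual module of Theorem \ref{thm:conway}. By part (e), any such construction must account for the factor 3.

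If the character formulas of \cite{spin7char} are granted, Theorem \ref{thm:umbral} has a physical reading. The massive Spin(7) primaries in the $\sigma$-twisted sector form the umbral modules $K_D$ with $7\mid D$. The untwisted primaries on which $\sigma$ acts by $\ex(1/7)$ form the modules $K_{49D}$. The other $K_D$ appear only as differences of eigenspaces, and we do not know a natural subspace that realizes them. Nor do we know a map to the cone vertex algebra modules of \cite{DH}.

The $\mathcal N=2$ and $\mathcal N=4$ decompositions of the same theory were compared with Mathieu and umbral moonshine in \cite{M5,FH}. One may ask whether \eqref{main} has analogues for them, with other primes in place of 7.

\appendix

\section{Vanishing Lemmas}

\begin{lem}\label{lem:neg}
Let $R$ be a periodic holomorphic $\CC^2$-valued function on the upper half plane, bounded at $i\infty$. If $({\rm Im}\,\tau)^{-1/4}\|R\|$ is invariant under $SL_2(\ZZ)$, then $R=0$.
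\end{lem}

\begin{proof}
The invariant function is bounded on the fundamental domain, and hence everywhere. So each Fourier coefficient of $R$ is $O(({\rm Im}\,\tau)^{1/4})$ as ${\rm Im}\,\tau\to0$.
\end{proof}

The next argument is of a kind commonly used in umbral moonshine; compare \cite{DH,wt1}.

\begin{lem}\label{lem:unique}
Let $N$ have no prime factor greater than $7$, and let $\ul v$ be a mock modular form invariant under $\Gamma_1(N)$. If no $\ul v|\gamma$ has a polar part, then $\ul v=0$.
\end{lem}

\begin{proof}
By \cite[Proposition 3.5]{BF}, the Petersson norm of the shadow is a linear combination of polar coefficients. So the shadow vanishes, and $\ul v$ is a holomorphic modular form. The theta functions of index 30 transform with the theta multiplier on $\Gamma(120)$. Hence $v_r(120\tau)$ is a holomorphic form of weight $1/2$ on $\Gamma_1(120^2N)$.

By the Serre--Stark theorem \cite{SS}, every exponent $D$ in such a form equals $tk^2$, with $t$ dividing the level. Invariance under $T$ gives $D\equiv-r^2\pmod{120}$. So $D$ is prime to 30, and $t$ is a power of 7. Then $D\equiv1\pmod3$, whereas $-r^2\equiv-1\pmod3$. Thus no exponent occurs.
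\end{proof}

\section{Frame Shapes and Poles}\label{app:poles}

Let $x$ represent $g$, let $\ex(t)$ run over the 24 eigenvalues of $g$, and let $\|t\|$ be the distance from $t$ to $\ZZ$. By \eqref{vt}, for any $y$ the exponents in $U[x,y]$ and in $\vt_2[x,y]$ are at least
\[
\alpha_g=\tfrac14\sum_t\|t\|^2-\tfrac12\qquad\text{and}\qquad\beta_g=\tfrac14\sum_t\big(\tfrac12-\|t\|\big)^2-\tfrac12
\]
respectively. Clearly $\alpha_g>-\frac12$ for $g\ne e$.

Suppose the Frame shape of $g$ is a cycle shape. An $m$-cycle contributes $(m^2+2)/12m$ to the second sum. It contributes the same to the first sum if $m$ is even, and $(m^2-1)/12m$ if $m$ is odd. Therefore
\[
\alpha_g=\frac1{48}\bigg(2\sum_{m\ \rm even}\frac{k(m)}m-\sum_{m\ \rm odd}\frac{k(m)}m\bigg),\qquad\beta_g=\kappa_g>0 .
\]
These are the bounds used in \S6.

The entries in the first column of $\mathsf M$ have exponents at least $-\frac1{120}$. Those in the second column have exponents at least $\frac{11}{120}$. So if $g$ and $h$ fix a common non-zero vector, \eqref{line} shows that $\ul f_{g,h}$ has no polar part provided $\alpha_g>-\frac{11}{120}$ and $\beta_g>\frac1{120}$. The non-trivial elements of the group $\langle\sigma\rangle\times S_3$ of \S5 all satisfy both inequalities:
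\[
\begin{array}{c|ccccc}
\text{Frame shape}&1^82^8&3^8&1^37^3&1.2.7.14&3.21\\\hline
\alpha_g&0&-1/18&-1/14&0&-1/126\\
\beta_g&1/2&1/9&1/7&1/14&1/63
\end{array}
\]
Up to a phase, $\ul f_g|\gamma=\ul f_{g^c,g^d}$. Hence, for $g$ in this group, $\ul f_g|\gamma$ has no polar part when $\gamma\notin\Gamma_0(n_g)$. The poles of the Spin(7) twining functions were first examined in \cite{FH}.

\end{document}
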